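\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Prob}{\operatorname{Prob}}
\begin{document}

\title{Transfer Matrix Solution of Deterministic Sandpile Models\\
with Arbitrary Decreasing Toppling Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the deterministic one dimensional sandpile for every decreasing
toppling rule. The periodic states form a renewal process whose gap
distribution is the toppling profile, and this gives all equal-time slope
correlation functions. A rule has either one limit cycle or exponentially
many. All cycles have the same bulk statistics unless two distinct zeros of
a certain polynomial have a root of unity as their ratio. In that case
every cycle breaks translation invariance. For profiles with a power law
tail the large $N$ limit is critical, and we find its exponents.
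\end{abstract}

\section{Introduction}

Bak, Tang and Wiesenfeld \cite{BTW} proposed that a slowly driven sandpile
organizes itself into a critical state, with power laws in space and time.
Among the first models used to test this idea were those of Kadanoff,
Nagel, Wu and Zhou \cite{KNWZ}, in which toppling is triggered by the
slope. Such models are nonabelian when sand may fall anywhere. When it
falls only at the wall, Dhar's theory \cite{Dhar} applies to the slopes.
That theory counts the states on the limit cycles, but it does not give
their correlations.

We consider the following family. A rule is a list of integers
$k_1\ge k_2\ge\dots\ge k_n\ge1$ with $n\ge 2$. We put $k_j=0$ for $j>n$ and
\[
K=k_1+\dots+k_n,\qquad M=K+k_1 .
\]
Sites $1,\dots,L$, with $L\ge2$, carry heights $h_i$ and slopes
$\sigma_i=h_i-h_{i+1}\ge0$, where $h_{L+1}=0$. At each time step one grain
is dropped at site 1. A site $i$ with $\sigma_i\ge M$ topples: it loses $K$
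grains and site $i+j$ gains $k_j$ of them. Grains that pass site $L$ are
lost. A toppling at $i<L$ changes the slopes by
\begin{equation}
\delta\sigma_{i-1}=K,\quad \delta\sigma_i=-M,\quad
\delta\sigma_{i+j}=k_j-k_{j+1}\ \ (i+j<L),\quad \delta\sigma_L=k_{L-i},
\label{rule}
\end{equation}
and a toppling at $L$ gives $\delta\sigma_{L-1}=K$, $\delta\sigma_L=-K$.
There is no slope $\sigma_0$. A toppling never lowers the slope at another
site, so relaxation ends in a stable state (all $\sigma_i<M$) that does not
depend on the order of the topplings \cite{Dhar}. There are finitely many
stable states, so the motion ends on a limit cycle.

The exact results on the limit cycle that we know of concern the flat rule
$k_1=\dots=k_N=1$. Lee, Liang and Tzeng \cite{LLT} solved $N=2$. The states
on the cycle and the toppling invariants were studied further in
\cite{LT,Speer,DRSV}. Chang, Chin and Lee \cite{CCL} introduced a transfer
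matrix and computed the correlation functions for $N=2,3$. They asked
whether spatial criticality appears at large $N$. Chang, Lee and Tzeng
\cite{CLT} then solved the flat rule for all $N$ with an $N\times N$
matrix. They found exponential decay with correlation length about
$N/2.089$, which is only of the order of the toppling range. General
decreasing rules were studied by Perrot and R\'emila \cite{PR} for a
different problem, the shape reached from a finite stack on the half line.

In Section 2 we solve the model for every decreasing rule. The solutions
of \cite{CCL,CLT} are the flat case. Many rules have exponentially many
limit cycles, which never happens for the flat rule. A time average then
samples a vanishing fraction of the periodic states, and counting states
no longer suffices. In Section 3 we determine exactly when each single
cycle still has the bulk statistics given by the transfer matrix. In
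Section 4 we show that the criticality asked for in \cite{CCL} does appear
at large $N$ when the profile $k_j$ has a power law tail.

\section{The limit cycles and the transfer matrix}

Put $p_j=k_j/K$, $q_j=\sum_{m\ge j}p_m$, $c_j=Kq_j$ and $\mu=\sum_j q_j$.
We use the generating functions
\[
P(z)=\sum_{j\ge1}p_jz^j,\qquad
Q(z)=\frac{1-P(z)}{1-z}=\sum_{j\ge1}q_jz^{j-1},\qquad
\frac1{1-P(z)}=\sum_{i\ge0}u_iz^i .
\]
Here $u_i>0$ is the probability that a renewal process with gap
distribution $p$, started at $0$, visits $i$. By the renewal theorem
$u_i\to1/\mu$. Since $p_1>0$, the only solution of $P(z)=1$ with $|z|\le1$
is $z=1$. Also $Q(1)=\mu$, so all zeros of $Q$ satisfy $|z|>1$.

A \emph{block} of length $g\le n$ is a word $\eta_1\cdots\eta_g$ with
\begin{equation}
k_1-k_r\le\eta_r<M-k_r\quad(r<g),\qquad M-k_g\le\eta_g<M .
\label{block}
\end{equation}
A \emph{final block} is defined in the same way, except that its last
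letter obeys $M-c_g\le\eta_g<M$. We call $r$ the \emph{age} of the site
that carries $\eta_r$. The last site of a block is its \emph{end}, and the
other sites are \emph{interior}. The limit cycles are described as follows.
\begin{enumerate}
\item[(A1)] A stable state lies on a limit cycle if and only if
$\sigma_1\cdots\sigma_L$ is a string of blocks followed by one final block.
There are $K^L$ such states.
\item[(A2)] If $\gcd(k_1,K)=1$, these states form one cycle. If a prime
$\ell$ divides $k_1$ and $K$, they form at least $\ell^{(L-1)/2}$ cycles of
equal length.
\end{enumerate}

To prove (A1) we use Dhar's forbidden subconfiguration argument
\cite{Dhar}, applied from left to right as for ladders in \cite{JL}. Let
$\sigma$ return to itself after $t$ steps, during which site $i$ topples
$\tau_i$ times. The balance of sand is
$K\tau_i=t\delta_{i1}+\sum_jk_j\tau_{i-j}$, so
\begin{equation}
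\tau_i=t\,u_{i-1}/K>0 . \label{rate}
\end{equation}
Just after its last toppling a site has slope at least $0$, or at least
$k_1$ if it is site $L$. From then on its slope can only grow.

Suppose that $\sigma_1\cdots\sigma_v$ has been cut into blocks, starting
with $v=0$. Let $v'$ be the first site in $(v,L)$ with
$\sigma_{v'}\ge M-k_{v'-v}$, and let $v'=L$ if there is none. Fix
$i\in(v,v']$, and let $m$ be the site of $(v,i]$ whose last toppling comes
first. If $m<i$, then $m$ afterwards receives $K$ from $m+1$ and
$k_1-k_{m-v}$ from the sites of $(v,m)$. This gives
$\sigma_m\ge M-k_{m-v}$, contrary to the choice of $v'$. Hence $m=i$, and
site $i$ receives slope from all of $(v,i)$ after its last toppling.
Therefore
\[
\sigma_i\ge k_1-k_{i-v}\quad(i<L),\qquad
\sigma_L\ge k_1+\sum_{j<L-v}k_j=M-c_{L-v}\quad(i=L).
\]
So $(v,v']$ is a block, or a final block if $v'=L$. Its length is at most
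$n$ because $\sigma_{v'}<M$. Repeating this step cuts up the whole state.
By (\ref{block}) no other cut is possible.

There are $k_gK^{g-1}=K^gp_g$ blocks and $K^gq_g$ final blocks of length
$g$. The number of strings of total length $L$ is thus
\begin{equation}
K^L\sum_{g_1+\dots+g_m=L}p_{g_1}\cdots p_{g_{m-1}}q_{g_m}=K^L ,
\label{count}
\end{equation}
because the sum runs over all possible histories of the renewal process on
$[1,L-1]$.

Now consider integer configurations modulo topplings. In height variables
the toppling matrix is triangular with diagonal $K$, so there are $K^L$
classes. Each class contains a stable state: add a large multiple of $K^L$
to every slope and relax. The limit cycle reached from that state passes
again through its class. So there are at least $K^L$ periodic states.
Together with (\ref{count}) this proves (A1), and shows that each class
contains exactly one periodic state.

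The length of every cycle is therefore the least $t$ for which all the
numbers (\ref{rate}) are integers. We have
\[
\frac{u_i}{K}=\sum_{g_1+\dots+g_m=i}\frac{k_{g_1}\cdots k_{g_m}}{K^{m+1}} .
\]
If $\gcd(k_1,K)=1$, then $K^L\cdot u_{L-1}/K\equiv k_1^{L-1}\pmod K$, so
$t=K^L$. Suppose instead that $\ell$ divides $k_1$, and that $\ell^a$ with
$a\ge1$ exactly divides $K$. If $o$ of the $g$'s in a term equal 1, then
$i-m\ge(i-o)/2$. The exponent of $\ell$ in the denominator of that term is
at most $a(m+1)-o\le a(i+1)-i/2$. Since $i\le L-1$, the exponent of $\ell$
in $t$ is at most $aL-(L-1)/2$. This proves (A2).

Let $\av{\cdots}$ denote the uniform average over the $K^L$ periodic
states. It is the time average when $\gcd(k_1,K)=1$, and the average over
all cycles otherwise. By (\ref{count}) it has a simple description on the
sites $1,\dots,L-1$. \emph{The block lengths are independent with
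distribution $p$. Given the lengths, the slopes are independent and uniform
on the intervals} (\ref{block}). This description does not involve $L$.
Far from the wall it converges, by the renewal theorem, to the stationary
block process on $\mathbb Z$. We denote the law of its slopes by
$\mathbb P$.

The transfer matrix acts on the age. For a function $f$ of one slope, let
$T[f]$ be the $n\times n$ matrix whose nonzero entries are
\[
T[f]_{r,1}=\sum_{\eta=M-k_r}^{M-1}f(\eta),\qquad
T[f]_{r,r+1}=\sum_{\eta=k_1-k_r}^{M-k_r-1}f(\eta)\quad(r<n).
\]
With $|q\rangle=\mbox{col}(q_1,\dots,q_n)$ and $\langle1|=(1,0,\dots,0)$,
every slope correlation function is given by
\begin{equation}
\av{f_1(\sigma_1)\cdots f_m(\sigma_m)}
=K^{-m}\langle1|T[f_1]\cdots T[f_m]|q\rangle,\qquad m<L .
\label{all}
\end{equation}
The eigenvalues of $T=T[1]$ are the numbers $K/z$ with $P(z)=1$. For the
flat rule $T$ is the transpose of the matrix of \cite{CLT}. For the rule
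$(2,1,1)$,
\[
T=\begin{pmatrix}2&4&0\\1&0&4\\1&0&0\end{pmatrix},
\qquad\mbox{with eigenvalues } 4,\ -1\pm\sqrt{-3}.
\]

The one and two point functions have closed forms. Put
$s_i=[\sigma_i-k_1-(K-1)/2]/K$. At age $r$ the mean of $s_i$ is $-p_r$ for
an interior site and $(1-p_r)/2$ for a block end. Summing over the age
gives, for $i<L$,
\begin{equation}
e_i\equiv\av{s_i}=\sum_{r=1}^iu_{i-r}\phi_r,\qquad
\phi_r=\tfrac12p_r(1-p_r)-p_rq_{r+1}=\tfrac12\left(p_r-q_r^2+q_{r+1}^2\right).
\label{one}
\end{equation}
Let $\Phi(z)=\sum_{r\ge1}\phi_rz^r$ and $Q_2(z)=\sum_{r\ge1}q_r^2z^{r-1}$.
Then $2\Phi=(1-z)(Q_2-Q)$, so
\begin{equation}
E(z)\equiv\sum_{i\ge1}e_iz^i=\frac{\Phi(z)}{1-P(z)}
=\frac12\left(\frac{Q_2(z)}{Q(z)}-1\right).
\label{E}
\end{equation}
In particular $e_i\to0$, and the bulk slope is $k_1+(K-1)/2$.

For the two point function, the block containing $i$ ends either at $i$, or
at $i+l$ with $0<l<m$, or at or after $i+m$. The three cases give, for
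$m\ge1$ and $i+m<L$,
\begin{equation}
\av{s_is_{i+m}}=\sum_{r=1}^iu_{i-r}\,p_r
\Big[\tfrac12(1-p_r)e_m-\sum_{l=1}^{m-1}p_{r+l}e_{m-l}-\phi_{r+m}\Big].
\label{two}
\end{equation}
Let $C(m)$ be the limit of (\ref{two}) as $i\to\infty$. Define
\[
A_l=\sum_rp_rp_{r+l},\qquad \Psi(z)=\sum_{l\ge1}A_l(1-z^l),\qquad
D_m=\sum_rp_r\phi_{r+m}.
\]
Since $\sum_{l\ge1}A_l=\frac12\sum_rp_r(1-p_r)$, we obtain
\begin{equation}
\mu\sum_{m\ge1}C(m)z^m=\Psi(z)E(z)-\sum_{m\ge1}D_mz^m .
\label{C}
\end{equation}
For the rule $(1,1)$ these formulas give $Ke_i=(-1)^i2^{-i-1}$ and
$K^2C(m)=(-1)^m2^{-m-1}$, as in \cite{LLT,CCL}. For any rule the poles of
(\ref{C}) lie among the zeros of $Q$, so $C(m)$ decays exponentially.

\section{Sandpile models with many limit cycles}

We now turn to the time average over one cycle. Assume that
$\gcd(k_1,\dots,k_n)=1$. Otherwise the slopes at $i\ge2$ are trivially
conserved modulo the common factor. Let
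\[
c(z)=KQ(z)=c_1+c_2z+\dots+c_nz^{n-1}.
\]
Call the rule \emph{resonant} if the ratio of two distinct zeros of $c$ is
a root of unity.

Take a sequence of lengths $L\to\infty$. For each of them choose any limit
cycle and a site $i$, with $i/\ln L\to\infty$ and $L-i\to\infty$. A
\emph{bulk limit} is a limit of the distributions of
$(\sigma_{i+m})_{m\in\mathbb Z}$ under the time average over the chosen
cycles. Such limits exist along subsequences, by compactness. We shall
prove the following alternative.
\begin{enumerate}
\item[(B1)] If the rule is not resonant, every bulk limit equals
$\mathbb P$.
\item[(B2)] If the rule is resonant, no bulk limit is translation
invariant.
\end{enumerate}
For example, the rule $(3,2,1)$ has at least $3^{(L-1)/2}$ cycles. Here
$c=6+3z+z^2$, and the ratio $\zeta$ of the two zeros obeys
$\zeta+\zeta^{-1}=-1/2$. This is not an algebraic integer, so $\zeta$ is
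not a root of unity and all the cycles look alike in the bulk. The rule
$(2,1,1)$ has $c=4+2z+z^2$. The ratio of the zeros is a cube root of unity,
so this rule is resonant.

Identify a sequence $\sigma$ with the series $\sum\sigma_mz^m$, and write
$*$ for convolution. Let $1/c(z)=\sum_{m\ge0}w_mz^m$, so that
$w_m=O(\rho^{-m})$ for some $\rho>1$. We shall use the continuous map
\[
\pi(\sigma)=w*\sigma \bmod 1\ \in(\mathbb R/\mathbb Z)^{\mathbb Z}.
\]
Maps of this kind were applied to sandpiles by Schmidt and Verbitskiy
\cite{SV} and by Strasser \cite{Strasser}. They proved almost everywhere
injectivity for dissipative models. Our model is conservative, and we prove
the injectivity that we need below.

\subsection*{Time averages of the phases}

Start at any state of a cycle, and let $\tau_m$ be the number of topplings
at $m$ in the first $t$ steps. We have
$K-Mz+\sum_j(k_j-k_{j+1})z^{j+1}=(1-z)^2c(z)$. Hence, up to terms of order
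$z^L$, the rule (\ref{rule}) gives
\[
\sigma(t)-\sigma(0)=tz-K\tau_1+z^{-1}(1-z)^2c(z)\sum_{m\ge1}\tau_mz^m .
\]
The term $-K\tau_1$ accounts for the missing slope $\sigma_0$. Moreover
$K\tau_1=t-[h_1(t)-h_1(0)]$, and $0\le h_1<ML$. Let $f$ be a Laurent
polynomial with integer coefficients. Multiplying by $f/c$, we find
\begin{equation}
(f*w*\sigma(t))_i-(f*w*\sigma(0))_i\equiv-t\,\theta_f(i)+O(L\rho^{-i})
\pmod 1,
\label{phase}
\end{equation}
where $\theta_f(i)$ is the coefficient of $z^i$ in $(1-z)f(z)/c(z)$. The
error is uniform in $t$ and in the cycle, and it tends to zero in the bulk.

Since $\theta_f(i)\to0$, for large $i$ this number is an integer only if it
vanishes. Put $\chi(x)=\exp(2\pi\sqrt{-1}\,x)$. The average of
$\chi(-t\theta)$ over all $t\ge0$ is zero unless $\theta$ is an integer.
Denoting the time average by a bar, we get
\begin{equation}
\Big|\,\overline{\chi\big((f*w*\sigma)_i\big)}\,\Big|=o(1)+
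\begin{cases}1&\mbox{if }\theta_f(i)=0,\\0&\mbox{if }\theta_f(i)\ne0.\end{cases}
\label{dich}
\end{equation}

\subsection*{Resonant rules}

Let $z_1\ne z_2$ be zeros of $c$ with $z_1^J=z_2^J$. Given a bulk limit,
pass to a subsequence on which $i\equiv r\pmod J$. The sequence
$\theta(m)=z_1^{r-m}-z_2^{r-m}$ is a nonzero solution of $c*\theta=0$ that
vanishes for $m\equiv r\pmod J$. These are linear conditions with rational
coefficients, so there is also a nonzero rational solution $\theta$.

The series $\sum_{m\ge0}\theta(m)z^m$ is a polynomial divided by $c$, and
$1-z$ is invertible modulo $c$. After multiplying $\theta$ by an integer,
we therefore have $\theta(m)=\theta_f(m)$ for large $m$, for some integer
polynomial $f$. A nonzero solution cannot vanish at $n-1$ consecutive
sites. So along a further subsequence $\theta_f(i)=0$ and
$\theta_f(i+j)\ne0$ for a fixed $j$. By (\ref{dich}), in the bulk limit the
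mean of $\chi((f*w*\sigma)_m)$ has modulus 1 at $m=0$ and vanishes at
$m=j$. This proves (B2).

For the rule $(2,1,1)$ we can take $f=4-z$. Then
\[
\frac{(1-z)f(z)}{c(z)}=1+\frac{7z^2-14z}{8-z^3}.
\]
In the bulk, the phase $(f*w*\sigma)_i$ is frozen in time at every third
site, and $\chi$ of it averages to zero at the other sites.

\subsection*{Nonresonant rules}

If $c$ divides $f$ over the rationals, it does so over the integers by
Gauss's lemma, because $\gcd(c_j)=\gcd(k_j)=1$. Then
$\chi((f*w*\sigma)_i)=1$ identically.

If $c$ does not divide $f$, then for large $i$ we have
$\theta_f(i)=\sum_aR_a(i)z_a^{-i}$. Here $z_a$ runs over a nonempty set of
zeros of $c$, and the $R_a$ are nonzero polynomials. The
Skolem--Mahler--Lech theorem \cite{SML} states that such a sum vanishes for
only finitely many $i$ if no ratio of two distinct $z_a$ is a root of
unity. So the time average in (\ref{dich}) tends to zero, uniformly over
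the cycles.

We have now found all Fourier coefficients of the distribution of
$\pi(\sigma)$. They are the same for every bulk limit. They are also the
same for $\mathbb P$, which is a limit of averages over cycles. It remains
to recover $\sigma$ from $\pi(\sigma)$.

Call a two-sided sequence \emph{admissible} if it can be cut into blocks.
Blocks have bounded length, so by compactness every bulk limit is carried
by admissible sequences. A \emph{run} is a set of $2n$ consecutive sites
with slope $M-1$. Let $G$ be the set of admissible sequences with runs
arbitrarily far in both directions. Clearly $\mathbb P(G)=1$. We claim that
\begin{equation}
\sigma\in G,\quad \sigma'\mbox{ admissible},\quad\pi(\sigma')=\pi(\sigma)
\quad\Longrightarrow\quad\sigma'=\sigma .
\label{inj}
\end{equation}
Granting this, let $\mathbb P'$ be a bulk limit and let $A\subset G$ be
compact. The admissible sequences mapped into $\pi(A)$ are exactly those of
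$A$, so $\mathbb P'(A)=\mathbb P(A)$. By regularity $\mathbb P'=\mathbb P$,
which is (B1).

To prove (\ref{inj}), fix cuts of $\sigma$ and $\sigma'$. The sequence
$w*(\sigma'-\sigma)$ is bounded and integer valued. Write it as
$\gamma_m-\gamma_{m-1}$ with integers $\gamma_m$. Then
\begin{equation}
\sigma'_m-\sigma_m=K\gamma_m-\sum_{j=1}^nk_j\gamma_{m-j}.
\label{gamma}
\end{equation}
Averaging recurrences of this type also appear in \cite{PR}. We must show
that $\gamma$ is constant. The tool is a maximum principle, valid for each
integer $s$.
\begin{enumerate}
\item[(U)] Suppose that $\gamma_m\le s$ for $i-n<m\le i$ and that
$\gamma_i\le s-1$. Then $\gamma_m\le s$ for all $m>i$, and $\gamma_m\le s-1$
at every block end $m>i$ of $\sigma$.
\item[(L)] Suppose that $\gamma_m\ge s$ for $i-n<m\le i$ and that
$\gamma_i\ge s+1$. Then $\gamma_m\ge s$ for all $m>i$, and $\gamma_m\ge s+1$
at every block end $m>i$ of $\sigma'$.
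\end{enumerate}
We prove (U) by induction on $m$. Let $m$ have age $r$ in $\sigma$, and put
$v=\max(i,m-r)$. Then $\gamma_v\le s-1$ and $k_{m-v}\ge k_r$, so
(\ref{gamma}) gives
\[
K(\gamma_m-s)\le-k_r+(M-1)-\sigma_m .
\]
By (\ref{block}) the right side is at most $K-1$ at an interior site and at
most $-1$ at a block end. This proves (U). Exchanging $\sigma$ with
$\sigma'$ and $\gamma$ with $-\gamma$ gives (L).

We now draw three consequences.

First, $\gamma$ is bounded. Its increments are bounded, so its oscillation
on any $n$ consecutive sites is at most some constant $B_0$. By (U) and (L)
its oscillation on $[i,\infty)$ is at most $B_0+2$, for every $i$.

Second, if $\gamma=s$ on $n$ consecutive sites, then $\gamma=s$ on all
later sites. Otherwise let $m$ be the first later site with $\gamma_m\ne s$.
Suppose that $\gamma_m>s$. Apply (U) with level $s+1$ at $m-1$, and (L)
with level $s$ at $m$. We get $\gamma\le s$ at the later block ends of
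$\sigma$, and $\gamma\ge s+1$ at those of $\sigma'$. So the two sequences
have no common block end after $m$. By symmetry the same holds if
$\gamma_m<s$. But every site with $\sigma_m=M-1$ is a block end of
$\sigma$, and any $n$ consecutive sites contain a block end of $\sigma'$.
Thus every run contains a common block end, which is a contradiction.

Third, let $s=\limsup_{m\to-\infty}\gamma_m$. We claim that $\gamma_m=s$
for all sufficiently negative $m$. If not, (U) applies with level $s$
arbitrarily far to the left, and so $\gamma\le s-1$ on every run. Choose a
run that lies to the left of a site with $\gamma=s$. If $\gamma\le s-2$ at
one of its last $n$ sites, then (U) with level $s-1$ gives $\gamma\le s-1$
from there on. Otherwise $\gamma=s-1$ on these $n$ sites, and the second
consequence gives $\gamma=s-1$ from there on. Both cases contradict the
choice of the run.

The last two consequences show that $\gamma$ is constant. This completes
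the proof of (\ref{inj}) and of (B1).

\section{Large $N$ sandpile model}

Fix a probability distribution $p_1\ge p_2\ge\cdots$ with
\[
p_j\sim b\,j^{-1-\alpha},\qquad b,\alpha>0 .
\]
Take any sequence of rules, indexed by $N$, such that $\gcd(k_1,K)=1$ and
$k_j/K\to p_j$ for each $j$. Each of these rules has a single limit cycle.
For instance, let $k_j=\lfloor Np_j\rfloor$ for $j\ge2$, and let $k_1$ be
the least prime $\ge Np_1$ that does not divide $\sum_{j\ge2}k_j$. For
large $N$ at most one prime is skipped, so $k_1\sim Np_1$ and $K\sim N$.

We let $N\to\infty$ first, at fixed sites. Equations (\ref{one}) and
(\ref{two}) involve only finitely many $p_j$ and $q_j$, so they hold in the
limit with the limiting profile. From now on $q_j$, $u_i$, $\mu$ and the
generating functions refer to that profile, unless a finite rule is
specified. Put $\nu=\sum_jq_j^2$, and let $R$ be the rightmost site that
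topples in a time step, with $R=0$ if none does. There are two critical
regimes.
\begin{enumerate}
\item[(C1)] For $\alpha>1$ the slope correlations decay as powers:
\begin{equation}
e_i\sim-\frac{b\,\nu}{2\alpha\mu^2}\,i^{-\alpha},\qquad
C(m)\sim-\frac{b\,\nu^2}{2\mu^3}\,m^{-1-\alpha}.
\label{power}
\end{equation}
\item[(C2)] For $\alpha<1$ the tail of the avalanche length has exponent
$1-\alpha$. There are constants $B_1,B_2>0$, independent of $L$, such that
for $2\le x<L$ every large $N$ limit satisfies
\begin{equation}
B_1\,x^{\alpha-1}\le\Prob(R\ge x\mid R\ge1)\le B_2\,x^{\alpha-1}\ln x .
\label{tail}
\end{equation}
\end{enumerate}

\subsection*{Slope correlations}

Let $\alpha>1$. Then $\mu$ is finite, and (\ref{C}) follows from
(\ref{two}) by dominated convergence. Consider the series
$X=\sum X_mz^m$ for which $\lambda(X)=\lim m^\alpha X_m$ exists and is
finite. Splitting a convolution at $m/2$ shows that this class is closed
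under products, with
\[
\lambda(XY)=\lambda(X)Y(1)+X(1)\lambda(Y).
\]
The coefficients of $Q$ are positive and regularly varying with index
$-\alpha<-1$, and $Q$ has no zero in $|z|\le1$. Under these conditions the
theorem of Chover, Ney and Wainger \cite{CNW} states that $1/Q$ is in the
class, with $\lambda(1/Q)=-\lambda(Q)/Q(1)^2$. We have $\lambda(Q)=b/\alpha$
and $\lambda(Q_2)=0$. With $\delta=\mu-\nu$, equation (\ref{E}) gives
\[
E(1)=-\frac{\delta}{2\mu},\qquad\lambda(E)=-\frac{b\nu}{2\alpha\mu^2}.
\]
This is the first formula in (\ref{power}).

The terms of order $m^{-\alpha}$ cancel in $\Psi E$, so we differentiate.
From $E=\Phi/(1-P)$ we get
\begin{equation}
(\Psi E)'=\Psi'E+\frac{H}{Q}\,(\Phi'+EP'),\qquad H=\frac{\Psi}{1-z}.
\label{der}
\end{equation}
Dominated convergence gives $A_l\sim b\,l^{-1-\alpha}$ and
$D_m\sim\frac b2m^{-1-\alpha}$. For two independent gaps $g,g'$ the mean of
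$\min(g,g')$ is $\nu$. Hence $\sum_l lA_l$, which is the mean of
$g'-\min(g,g')$, equals $\delta$. All the factors in (\ref{der}) are
therefore in our class, with the following values:
\[
\begin{array}{c|cccc}
X&P'&\Phi'&\Psi'&H\\ \hline
X(1)&\mu&\delta/2&-\delta&\delta\\
\lambda(X)&b&b/2&-b&b/\alpha
\end{array}
\]
The factor $\Phi'+EP'$ vanishes at $z=1$, and its $\lambda$ is
$\frac{b\nu}{2\mu}(1-\frac1\alpha)$. Thus
\[
\lambda\big((\Psi E)'\big)=\frac{b\delta}{2\mu}
+\frac{b\delta\nu}{2\alpha\mu^2}
+\frac{b\delta\nu}{2\mu^2}\Big(1-\frac1\alpha\Big)
=\frac b2\Big(1-\frac{\nu^2}{\mu^2}\Big).
\]
Inserting this and the asymptotic form of $D_m$ in (\ref{C}) proves (C1).

\subsection*{Avalanches}

We first work with a finite rule. Each site topples at most once in an
avalanche. Indeed, before any site has toppled twice, no site can have
received more slope than it loses in one toppling. By (\ref{rate}), site
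$j$ therefore topples with probability $u_{j-1}/K$. In particular
$\Prob(R\ge1)=1/K$. We claim that for $2\le x<L$
\begin{equation}
u_{x-1}\le\Prob(R\ge x\mid R\ge1)\le u_{x-1}
+\sum_{j=1}^{x-1}u_{j-1}\sum_{l=0}^{L-x-1}u_l\,p_{x+1-j+l}.
\label{bound}
\end{equation}
The lower bound is the conditional probability that site $x$ topples.

For the upper bound, relax the sites below $x$ while holding the others
fixed. The set $S$ of toppled sites depends only on
$\sigma_1,\dots,\sigma_{x-1}$, and we condition on these slopes. Let $y_i$
be the slope received by the site $i\ge x$. By (\ref{rule}),
\begin{equation}
\sum_{i\ge m}y_i=\sum_{j\in S}k_{m-j}\qquad(x\le m\le L).
\label{y}
\end{equation}
The event $R\ge x$ occurs only if $\sigma_i+y_i\ge M$ for some $i\ge x$.

Let $v$ be the last block end below $x$, with $v=0$ if there is none. An
interior site $i>v$ of age $r$ receives at most $k_{i-v}\le k_r$ from the
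sites up to $v$ and the dropped grain. By (\ref{block}) this does not make
it unstable. Hence $S\subset[1,v]$, and among the sites $i\ge x$ only a
block end can be unstable.

Consider the first block end at or after $x$. Its position and slope are
uniform over $c_{x-v}$ possible pairs. It is therefore unstable with
probability at most $\min(1,Y/c_{x-v})$, where $Y=\sum_{j\in S}k_{x-j}$.
Now compare with the system of length $x$. Its first $x-1$ slopes have the
same distribution. Its last slope is uniform over the top $c_{x-v}$ values
and receives exactly $Y$. So the mean of $\min(1,Y/c_{x-v})$ is the
probability that site $x$ topples in that system, namely $u_{x-1}/K$.

Next consider the later block ends. Given a block end in $[x,i)$, the next
one is at $i$ with a prescribed slope with probability at most $1/K$. At
most $y_i$ slopes make that site unstable. The expected number of block
ends in $[x,i)$ is at most $\sum_{l<i-x}u_l$. By (\ref{y}), the probability
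that some later block end is unstable is at most
\[
\sum_{i>x}\frac{y_i}{K}\sum_{l<i-x}u_l
=\sum_{j\in S}\ \sum_{l=0}^{L-x-1}u_l\,p_{x+1-j+l}.
\]
Averaging, and using $\Prob(j\in S)\le u_{j-1}/K$, proves (\ref{bound}).

The bounds in (\ref{bound}) are finite sums, so they pass to the large $N$
limit. Let $\alpha<1$. The strong renewal theorem \cite{Doney} states that
$u_m\sim\sin(\pi\alpha)/(\pi mq_m)$ for an aperiodic distribution whose
tail $q_m$ is regularly varying with index $-\alpha$, provided that
$mp_m/q_m$ is bounded. This applies here. Hence $u_m$ lies between two
positive multiples of $(m+1)^{\alpha-1}$. Splitting the sum at $l=d$ gives
$\sum_{l\ge0}u_lp_{d+l}=O(1/d)$. Finally
$\sum_{j<x}j^{\alpha-1}/(x+1-j)=O(x^{\alpha-1}\ln x)$, which proves (C2).

\section{Discussions}

For every decreasing rule, the toppling profile is also the distribution of
block lengths in the periodic states. This fact reduces the transfer matrix
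to size $n$ and yields all the slope correlation functions. They are exact
time averages when $\gcd(k_1,K)=1$. For the other rules with
$\gcd(k_1,\dots,k_n)=1$, they describe the bulk of each of the
exponentially many cycles precisely when the rule is not resonant. Whether
the bulk is translation invariant is thus an arithmetic property of the
rule, and it can fail already for a toppling of four grains.

Criticality at large $N$ depends on the shape of the profile. Every finite
rule has exponentially decaying $C(m)$, and widening the flat rule only
rescales the correlation length \cite{CLT}. A power law tail gives power
law slope correlations for $\alpha>1$ and power law avalanche lengths for
$\alpha<1$. The exponents vary continuously with $\alpha$.

Several questions remain open here. We do not know whether the logarithm in
(\ref{tail}) can be removed, and we have not treated $\alpha=1$. For rules
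with many cycles, (B1) does not cover the first $O(\ln L)$ sites, and we
have not classified the bulk limits of resonant rules. Rules that are not
decreasing, and dropping at random sites, need other methods, because a
move can then lower the slope at another site.

\end{document}
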